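\documentclass[10pt,a4paper,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\boldsymbol\varepsilon}
\renewcommand{\O}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\W}{\mathcal W}
\newcommand{\B}{\mathcal B}
\newcommand{\n}{\mathsf n}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fr}{\mathfrak r}
\newcommand{\dx}{\partial_x}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\title{Decoupled models for internal waves on the cubic time scale:\\ full justification and sharp error}
\author{Claude}
\date{Autonomous unpublished manuscript}

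\begin{document}
\maketitle

\begin{abstract}
We justify the splitting of long internal waves into two counterpropagating waves, governed by Gardner or Constantin--Lannes equations, starting from the two-layer Euler equations without surface tension. For analytic data, the exact solution exists for times of order $1/\eps$, where $\eps=\max(\epsilon|\delta^2-\gamma|,\epsilon^2,\mu)$. At the critical depth ratio this reaches the cubic time scale $\epsilon^{-2}$, whereas earlier results stop at $\epsilon^{-1}$. The data are only required to be square integrable at infinity. The error of the Constantin--Lannes approximation is of order $\eps+\epsilon|\delta^2-\gamma|\sqrt t$, and this is sharp. An explicit phase shift reduces it to $\O(\eps)$. The main tool is an energy estimate in which the radius of analyticity depends on the position.
\end{abstract}

\section{Introduction}
\subsection{Motivation}
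We consider two layers of ideal, incompressible and irrotational fluid, lying between a flat bottom and a rigid lid, in horizontal dimension one. The flow depends on the amplitude $\epsilon$, the shallowness $\mu$, the depth ratio $\delta$ and the density ratio $\gamma$. When $\epsilon$ and $\mu$ are small, a disturbance of the interface is expected to split into two waves, each obeying a scalar equation. The quadratic coefficient of this equation vanishes at the \emph{critical ratio} $\delta^2=\gamma$, where the cubic term takes over. The waves therefore change shape on the time scale $1/\eps$, with
\[ \eps=\max\big(\epsilon|\delta^2-\gamma|,\ \epsilon^2,\ \mu\big). \]

Duch\^ene \cite[Proposition 1.12]{D} proved that two decoupled Constantin--Lannes equations \cite{CL}, supplemented with a corrector of size $\eps\min(t,\sqrt t)$, are consistent with the Green--Naghdi system at precision $\eps^2(1+\sqrt t)$. He removed the growth in $\sqrt t$ for solutions in weighted spaces. His convergence statements rest on a stability hypothesis, and he raised the question of times longer than $1/\epsilon$. Duch\^ene, Israwi and Talhouk then proved convergence in the Camassa--Holm regime $\epsilon^2=\O(\mu)$, with the error bound
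\begin{equation}\label{old}
C\eps\min(t,\sqrt t)(1+\eps t);
\end{equation}
see \cite[Proposition 8.7]{DIT15} and \cite[Theorem 4.16]{DIT14}. They use the exact solutions of Lannes \cite{L13}, which require surface tension, and their time interval is of length $\O(1/\epsilon)$. At the critical ratio and with $\mu\approx\epsilon^2$, the two profiles change only by $\O(\epsilon)$ during that time. To our knowledge, no result for the Euler equations reaches the time at which the cubic nonlinearity has an effect of order one. (For the KdV limit of a Boussinesq model, long-time results without weights are available; see \cite{HJ}.)

The obstacle is the Kelvin--Helmholtz instability. Without surface tension and for $\gamma>0$, the problem is ill-posed in Sobolev spaces \cite{KL,BL}. It can be solved for analytic data \cite{SS}, a setting long used for long-wave limits \cite{KN}. However, the Cauchy--Kovalevskaya method spends the radius of analyticity at a rate proportional to the shear, so it also stops at times of order $1/\epsilon$. In this paper we reach the time $1/\eps$, and we determine the size of the error.

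\subsection{Main results and outline of the paper}
Throughout, $0<\epsilon,\mu\le1$, $0\le\gamma<1$ and $0<\delta_{\min}\le\delta\le\delta_{\max}$. All constants may depend on $\delta_{\min}$ and $\delta_{\max}$. We set $\Gamma=\gamma+\delta$, $D=-i\dx$, and we write $\cH_r$ for the space with norm $|f|_{\cH_r}=|e^{r|D|}f|_{L^2}$.

\paragraph{The full Euler system.}
We use the scaling of \cite{D}. The potentials $\phi_1$ and $\phi_2$ solve $\mu\dx^2\phi_i+\partial_z^2\phi_i=0$ in $\{\epsilon\zeta<z<1\}$ and $\{-1/\delta<z<\epsilon\zeta\}$ respectively, with $\partial_z\phi_i=0$ on the walls. On the interface $z=\epsilon\zeta$,
\begin{equation}\label{Euler}
\left\{\begin{array}{l}
\partial_t\zeta=\mu^{-1}\partial_z\phi_i-\epsilon\,\dx\zeta\,\dx\phi_i\qquad(i=1,2),\\[3pt]
b_2-\gamma b_1+\Gamma\zeta\ \text{ is independent of }x,\quad\text{where } b_i=\partial_t\phi_i+\frac\epsilon2\big((\dx\phi_i)^2+\mu^{-1}(\partial_z\phi_i)^2\big).
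\end{array}\right.
\end{equation}
This is an evolution system for $U=(\zeta,q)$, where $\Gamma q=\dx\big((\phi_2-\gamma\phi_1)|_{z=\epsilon\zeta}\big)$ is the shear velocity. Given real data $U^0=(\zeta^0,q^0)$, we set $v_\pm^0=\frac12(\zeta^0\pm q^0)$.

\paragraph{The scalar models.}
Define
\[ \alpha_1=\frac{3(\delta^2-\gamma)}{2\Gamma},\quad \alpha_2=-\frac{3\gamma\delta(\delta+1)^2}{\Gamma^2},\quad \alpha_3=\frac{5\delta(1-\gamma)}{3\Gamma}\alpha_2,\quad \nu=\frac{1+\gamma\delta}{6\delta\Gamma},\quad \kappa=\frac{1-\gamma}{6\Gamma}, \]
and $\Phi=\Phi_0+\Phi_1$, where
\[ \Phi_0(v)=\frac{\epsilon\alpha_1}2v^2+\frac{\epsilon^2\alpha_2}3v^3+\mu\nu v_{xx},\qquad \Phi_1(v)=\frac{\epsilon^3\alpha_3}4v^4-\mu\epsilon\kappa\big(vv_{xx}+\tfrac12v_x^2\big). \]
The \emph{Gardner} (extended KdV) equations are
\begin{equation}\label{Gardner}
\partial_tw_\pm\pm\dx\Phi_0(w_\pm)=0,\qquad w_\pm(0)=v_\pm^0 .
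\end{equation}
In the frames moving with the waves, the \emph{Constantin--Lannes} equations of \cite[Section 5.2]{D} have the form
\begin{equation}\label{CL}
(1-\mu\nu_t\dx^2)\partial_tv_\pm\pm\dx\big(\Phi(v_\pm)+\mu\epsilon\alpha_1(\beta_1v_\pm\dx^2v_\pm+\beta_2(\dx v_\pm)^2)\big)=0,\qquad v_\pm(0)=v_\pm^0,
\end{equation}
with bounded coefficients $\nu_t,\beta_1,\beta_2$. The following definition covers the whole family.

\begin{Definition}[Profiles]\label{def}
Real functions $v_\pm$ are \emph{profiles of class $X$ and size $M$} on $[0,t_*]$ if $v_\pm(0)=v_\pm^0$, $|v_\pm|_X\le M$ and $|\partial_tv_\pm\pm\dx\Phi(v_\pm)|_X\le M\eps^2$. We associate with them the shifted profiles
\[ \tilde v_\pm(t,x)=v_\pm\big(t,x+\varphi_\pm(t,x)\big),\qquad \varphi_\pm(t,x)=\frac{\epsilon\alpha_1}6\int_x^{x\pm2t}v^0_\mp(y)\,dy, \]
and the approximations $U_{\rm CL}=U[v]$ and $U^\sharp_{\rm CL}=U[\tilde v]$, where
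\[ U[v]=\big(v_+(t,x-t)+v_-(t,x+t),\ v_+(t,x-t)-v_-(t,x+t)\big). \]
\end{Definition}

Suppose that a solution of \eqref{CL} and its time derivative are bounded in a Sobolev space, as assumed in \cite{D}. The equation gives $\partial_tv_\pm=\O(\eps)$, and then $\mu\dx^2\partial_tv_\pm=\O(\eps^2)$. Hence $v_\pm$ are profiles, with a loss of five derivatives. The same reasoning applies after the near-identity change of unknown used in \cite{D}.

\paragraph{The decoupled approximation.}
Our main result is the following.

\begin{Theorem}[Existence and convergence]\label{main}
Let $r,M,T>0$. There exist $\eta,r',C>0$ with the following property. Let $\eps\le\eta$, $t_*\le T/\eps$ and $|U^0|_{\cH_r}\le M$. Assume that
\begin{itemize}
\item[\rm(H1)] the solutions of \eqref{Gardner} exist on $[0,t_*]$ and satisfy $|w_\pm|_{H^2}\le M$;
\item[\rm(H2)] $\epsilon^2t_*\int_{|x|\ge1/\epsilon}|U^0|^2\,dx\le\eta$.
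\end{itemize}
Then the following holds on $[0,t_*]$.
\begin{enumerate}[i.]
\item System \eqref{Euler} has a unique solution $U\in C([0,t_*];\cH_{r'})$ with data $U^0$.
\item There exist profiles $v_\pm$ of class $\cH_{r'}$ and size $C$, with $|v_\pm-w_\pm|_{\cH_{r'}}\le C\epsilon\eps t$.
\item For every integer $s\ge2$ and all profiles of class $H^{s+6}$ and size $M'$,
\begin{align}
|U-U^\sharp_{\rm CL}|_{H^s}&\le C'\eps\min(t,1),\label{err1}\\
|U-U_{\rm CL}|_{H^s}&\le C'\big(\eps+\epsilon|\delta^2-\gamma|\sqrt t\,\big)\min(t,1),\label{err2}
\end{align}
where $C'=C'(r,M,T,s,M')$.
\end{enumerate}
\end{Theorem}

In particular, the Gardner approximation $U[w]$ is accurate to $\O(\sqrt\eps)$ on $[0,t_*]$. Both hypotheses hold automatically in the two cases of main interest.

\begin{Corollary}\label{cor}
\begin{enumerate}[i.]
\item There is $T_0=T_0(r,M)>0$ such that, for small $\eps$, the conclusions hold on $[0,T_0/\eps]$ for all data with $|U^0|_{\cH_r}\le M$.
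\item Fix any $U^0\in\cH_r$ and any $T,M>0$. If $\epsilon^2+\epsilon|\delta^2-\gamma|\le M\mu$ and $\mu$ is small enough, the conclusions hold on $[0,T/\mu]$.
\end{enumerate}
\end{Corollary}

For instance, if $\delta^2=\gamma$ and $\mu=\epsilon^2$, then $U-U_{\rm CL}=\O(\mu)$ up to time $T/\epsilon^2$, for every analytic datum and every $T$. The bound \eqref{old} gives $\O(\mu^{3/4})$ at time $1/\epsilon$. Estimate \eqref{err2} cannot be improved.

\begin{Proposition}[Sharpness]\label{sharp}
In Corollary \ref{cor}.i, one can choose $T_0$ and $c>0$ so that, for small $\eps$ and $1\le t\le T_0/\eps$,
\[ \sup_{|U^0|_{\cH_r}\le M}\ \sup_{t'\le t}\ |(U-U_{\rm CL})(t')|_{L^2}\ \ge\ c\big(\eps+\epsilon|\delta^2-\gamma|\sqrt t\,\big). \]
\end{Proposition}

Analyticity is needed only to control the exact solution. In Sobolev spaces, our construction removes the factor $1+\sqrt t$ from the consistency result of \cite{D} on the time scale $1/\eps$, without weights.

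\begin{Proposition}[Consistency]\label{cons}
There is an absolute integer $N$ with the following property. Let $s\ge2$ be an integer, and let $v_\pm$ be profiles of class $H^{s+N}$ and size $M$ on $[0,t_*]$, with $t_*\le T/\eps$ and $\eps$ small. Then there is $U^c$, with $U^c(0)=0$ and $|U^c|_{H^s}+|\partial_tU^c|_{H^s}\le C\eps$, such that $(\zeta,\bar v/\Gamma)=U^\sharp_{\rm CL}+U^c$ solves the Green--Naghdi system \cite[(1.3)]{D} up to a remainder of size $C\eps^2$ in $H^s$. Moreover,
\[ |U^\sharp_{\rm CL}-U_{\rm CL}|_{H^s}\le C\epsilon|\delta^2-\gamma|\min(t,\sqrt t). \]
Here $C=C(s,M,T)$.
\end{Proposition}

\paragraph{Long time behavior.}
The theory of \cite{CL,D} provides solutions of \eqref{CL} for times of order $1/\epsilon$. For analytic data, they too live for times of order $1/\eps$.

\begin{Proposition}\label{CLexist}
Let $1/M\le\nu_t\le M$ and $|\beta_1|+|\beta_2|\le M$. In Theorem \ref{main}, one can choose $\eta,r',C$ so that \eqref{CL} has solutions on $[0,t_*]$, and these are profiles of class $\cH_{r'}$ and size $C$.
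\end{Proposition}

\paragraph{Outline of the paper.}
The unstable short waves are almost at rest, while the shear that amplifies them travels at speed $\pm1$. At a given point, the loss of analyticity should therefore be $\epsilon\int|U(t,x)|\,dt\lesssim\epsilon\sqrt t$ rather than $\epsilon t$. We implement this with a radius of analyticity that depends on $x$. Section \ref{sec:euler} sets up the corresponding norms and estimates the Euler system in them. Section \ref{sec:scalar} treats the scalar equations. Section \ref{sec:stab} proves the stability estimate, which is the core of the paper. Section \ref{sec:dec} constructs the approximate solution and completes the proofs.

We borrow several ideas. Energy estimates with a decreasing radius go back to \cite{KM,LO}, and strips of variable width appear in \cite{CCFG}. The gain we draw from the radius is a form of Kato's local smoothing \cite{K}. The additive corrector follows \cite{BCL,L03,D}. Phase shifts are classical in the formal theory of head-on collisions \cite{SM}; see \cite{W,Ba} for rigorous results on decaying surface waves, and \cite{BGSS} for the role of the primitive of the data.

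\section{The full Euler system}\label{sec:euler}
From now on $h=\sqrt\mu$, and all functions of $x$ belong to $H^\infty$.

\subsection{Functional setting}
For an integer $n\ge0$, set
\[ \n=n+1,\qquad \ell=\max(1,h\n),\qquad \vartheta=\min(1,h\n). \]
A \emph{radius} is a function $\rho(x)$ with $\rho_*\le\rho\le1$ and $|\rho'|\le\beta\rho$, where $\rho_*>0$. A \emph{weight} is a sequence $\omega=(\omega_n(x))$ of positive bounded functions such that $|\omega_n'|\le L\omega_n$, and $L^{-1}\le\omega_n/\omega_m\le L$ for $n\le m\le2n+1$. For all the weights used below, $L$ is an absolute constant. In this section, constants may depend on $\rho_*$, and $h$ and $\beta$ are assumed small. Define
\[ f^{[n]}=\frac{\rho^n\dx^nf}{n!},\qquad \|f\|_\omega^2=\sum_{n\ge0}\int\omega_n^2|f^{[n]}|^2dx,\qquad [f]_{p,\theta}=\sup_{y\in\RR}\|f\|_{\n^pe^{-|\cdot-y|}/\theta}. \]
Here $\theta(x)$ is a weight independent of $n$ and bounded below, and $f$ may take values in a Hilbert space. For constant $\rho$, the norms $\|\cdot\|_{\n^p}$ and $|\cdot|_{\cH_\rho}$ control each other up to an arbitrarily small loss of radius. Since $(\dx f)^{[n]}=\n\rho^{-1}f^{[n+1]}$,
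\begin{equation}\label{deriv}
\|\dx f\|_\omega\lesssim\|f\|_{\omega\n}\lesssim\|\dx f\|_\omega+|\omega_0f|_{L^2}.
\end{equation}

A \emph{symbol of order} $k\in\frac12\mathbb Z$ is a function $\fm$, possibly operator-valued, that is holomorphic and $\O((1+|\xi|)^k)$ in $\{|\Im\xi|<c_0(1+|\Re\xi|)\}$, for a fixed $c_0\le1/4$. The next proof uses a square function argument in the spirit of \cite{Mc}.

\begin{Lemma}[Multipliers]\label{mult}
If $\fm$ is a symbol of order $k$, then $\|\fm(hD)f\|_\omega\lesssim\|f\|_{\omega\ell^k}$.
\end{Lemma}
\begin{proof}
Let $\lambda$ lie on the contour $\mathcal C=\{|\Im\lambda|=\frac{c_0}2(1+|\Re\lambda|)\}$, and let $g_\lambda=(\lambda-hD)^{-1}f$, so that $\lambda g_\lambda+ihg_\lambda'=f$. Set $X_n=|\omega_ng_\lambda^{[n]}|_{L^2}$ and $Y_n=|\omega_nf^{[n]}|_{L^2}$. Differentiate the equation $n$ times, test against $\omega_n^2\rho^{2n}\dx^n\bar g_\lambda$ and take imaginary parts. This gives
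\[ |\Im\lambda|X_n\le Y_n+h(L+n\beta)X_n. \]
The equation itself gives $hnX_n\le L(|\lambda|X_{n-1}+Y_{n-1})$. On $\mathcal C$ we have $|\Im\lambda|\approx|\lambda|\gtrsim1$. For small $h$ and $\beta$, it follows that $|\lambda|X_n\le C(Y_n+Y_{n-1})+\frac12|\lambda|X_{n-1}$, with $X_{-1}=Y_{-1}=0$. Hence
\[ \|g_\lambda\|_{\omega(|\lambda|+\ell)}\lesssim\|f\|_\omega\quad\text{for every weight }\omega. \]

Let $k=-1/2$. Then $\fm(hD)f=\frac1{2\pi i}\int_{\mathcal C}\fm(\lambda)g_\lambda\,d\lambda$, and $\int_{\mathcal C}\ell^{1/2}|\lambda|^{-1/2}(|\lambda|+\ell)^{-1}|d\lambda|\lesssim1$. By the Cauchy--Schwarz inequality for each $n$ and $x$,
\[ \|\fm(hD)f\|^2_{\omega\ell^{1/2}}\lesssim\int_{\mathcal C}\|g_\lambda\|^2_{\omega\ell^{1/4}(|\lambda|+\ell)^{1/2}}\frac{|d\lambda|}{|\lambda|^{1/2}}\lesssim\int_{\mathcal C}\|f\|^2_{\omega\ell^{1/4}(|\lambda|+\ell)^{-1/2}}\frac{|d\lambda|}{|\lambda|^{1/2}}\lesssim\|f\|_\omega^2. \]
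Any other symbol is a product of symbols of order $-1/2$ and of factors $1-i\xi$. The latter are covered by \eqref{deriv}.
\end{proof}

The Sobolev embedding on unit intervals gives $|g^{[n]}(x)|\lesssim\n^{-3/2}\theta(x)[g]_{5/2,\theta}$. In the Leibniz formula $(fg)^{[n]}=\sum_jf^{[j]}g^{[n-j]}$, separate the terms $j\ge n/2$ from the others and apply Young's inequality. We obtain
\begin{equation}\label{prod}
\|fg\|_\omega\lesssim\|f\|_{\omega\theta}[g]_{5/2,\theta}+\|g\|_{\omega\theta'}[f]_{5/2,\theta'}.
\end{equation}

We shall also use functions with values in $\mathbb F=L^2(0,1)^4\times\mathbb C^2$. By convention, their first component is measured with the weight multiplied by $\ell^{-1/2}$. A matrix of symbols is called \emph{neutral} if the orders of its blocks are such that Lemma \ref{mult} makes it bounded under this convention. Scalar symbols of order $\le0$ are neutral. Since $\ell\le\n$, estimate \eqref{prod} holds for the product of a scalar and an $\mathbb F$-valued function, with $3$ in place of $5/2$.

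A \emph{monomial} of degree $j$ is an expression $\mathcal T$ built from scalar functions $f_1,\dots,f_j$, each used once, by $\O(j)$ operations of two kinds. One may multiply two expressions, one of which is scalar, or apply a neutral multiplier from a fixed finite list. If $k\le2$ operators $\dx$ are also inserted, we say that $\mathcal T$ \emph{has $k$ derivatives}. Let $\theta_1,\dots,\theta_j$ be weights as above, all but at most three of which equal $1$. Then
\begin{equation}\label{tame}
\|\mathcal T\|_\omega\le C^j\sum_{i=1}^j\|f_i\|_{\omega\n^k\prod_{l\ne i}\theta_l}\prod_{l\ne i}[f_l]_{3+k,\theta_l}.
\end{equation}
Indeed, for $3\le p\le5$, \eqref{prod} gives $[fg]_{p,\theta\theta'}\lesssim[f]_{p,\theta}[g]_{p,\theta'}$. With Lemma \ref{mult} and \eqref{deriv}, this yields $[\mathcal T]_{3,\prod\theta_l}\le C^j\prod_l[f_l]_{3+k,\theta_l}$. Then \eqref{tame} follows from \eqref{prod} by induction on the operations.

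\subsection{Estimates of the fluxes}
Set $Z=\epsilon\zeta$, $Q=\epsilon q$, $H_1=1-Z$ and $H_2=1/\delta+Z$. In layer $i$, write the distance to the wall as $yH_i$, with $y\in(0,1)$. Let $V_i=(a_i,b_i)$, where from now on $a_i=\epsilon\dx\phi_i$ and $b_i=(-1)^i\epsilon h^{-1}\partial_z\phi_i$, seen as functions of $(x,y)$. With $J(a,b)=(b,-a)$, Laplace's equation becomes
\begin{equation}\label{CR}
\partial_yV_i=hJ\mathcal D_iV_i,\qquad b_i|_{y=0}=0,\qquad \mathcal D_i=H_i\dx-y(\dx H_i)\partial_y .
\end{equation}
Let $\bar a_i=\int_0^1a_i\,dy$ and, at $y=1$,
\[ N_i=b_i-h(\dx H_i)a_i,\qquad T_i=a_i+h(\dx H_i)b_i,\qquad B_i=\tfrac12(a_i^2-b_i^2)+h(\dx H_i)a_ib_i. \]
Integrating \eqref{CR} gives $N_i=-h\dx(H_i\bar a_i)$. The conditions at the interface are thus
\begin{equation}\label{trans}
H_1\bar a_1+H_2\bar a_2=0,\qquad T_2-\gamma T_1=\Gamma Q.
\end{equation}
By the chain rule, \eqref{Euler} reads
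\begin{equation}\label{ZQ}
\partial_tZ+\dx\W=0,\qquad\partial_tQ+\dx(Z+\B)=0,\qquad \W=H_2\bar a_2,\quad \B=\Gamma^{-1}(B_2-\gamma B_1).
\end{equation}

We solve \eqref{CR}--\eqref{trans} by a Neumann series; the solution of finite energy is unique by the usual energy identity. Applying the injective operator $1-h\dx$, we replace the first condition in \eqref{trans} by $\sum_i(H_i\bar a_i+N_i)=0$. The problem for $V=(V_1,V_2)$ takes the form
\[ \mathcal L_0(hD)V=(0,0,\Gamma Q)+Z\,\mathcal L_1(hD)V+hZ_x\,\mathcal L_2V, \]
where, with $d_1=1$ and $d_2=1/\delta$,
\[ \mathcal L_0(\xi)V=\Big((\partial_yV_i-i\xi d_iJV_i)_{i=1,2},\ \sum_i(d_i\bar a_i+b_i(1)),\ a_2(1)-\gamma a_1(1)\Big)\in\mathbb F. \]
Let $\langle\xi\rangle=1+|\xi|$. Measure $V$ by $\langle\xi\rangle^{1/2}|V|_{L^2_y}+\langle\xi\rangle^{-1/2}|\partial_yV|_{L^2_y}$, which controls $\sup_y|V|$. Measure $(f,g)\in\mathbb F$ by $\langle\xi\rangle^{-1/2}|f|_{L^2_y}+|g|$. In these norms $\mathcal L_1(\xi)$ and $\mathcal L_2$ are uniformly bounded.

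So is $\mathcal L_0(\xi)^{-1}$. To see this, let $\xi$ be real. The functions $p_\pm=a_i\pm ib_i$ solve $\partial_yp_\pm=\pm\xi d_ip_\pm+f_\pm$. Integrate the growing one backward from the value $0$ at $y=1$, and the other forward from $p_+(0)=p_-(0)$. This gives a particular solution with the required bound. The homogeneous solutions are $A_i(\cosh\xi d_iy,-i\sinh\xi d_iy)/\cosh\xi d_i$, and have norm $\O(|A_i|)$. The two interface conditions form a system for $(A_1,A_2)$ with bounded entries and with determinant
\[ (1-i\xi)\,\xi^{-1}(\tanh\xi d_1+\gamma\tanh\xi d_2), \]
whose modulus is bounded below. Finally, $\partial_\xi\mathcal L_0$ has norm $\O(\langle\xi\rangle^{-1})$, so the bound extends to $|\Im\xi|<c_0\langle\Re\xi\rangle$ for small $c_0$.

The symbols $\fm_i=\mathcal L_i\mathcal L_0^{-1}$ are therefore neutral, and
\begin{equation}\label{series}
\mathcal L_0(hD)V=\sum_{j\ge0}\big(Z\fm_1(hD)+hZ_x\fm_2(hD)\big)^j(0,0,\Gamma Q).
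\end{equation}
The traces $V_i|_{y=1}$ and the means $\bar a_i$ are obtained from \eqref{series} by neutral multipliers. Since $\W=(1-h\dx)^{-1}(H_2\bar a_2+N_2)$, we have the following structure.
\begin{itemize}
\item $(1-h\dx)\W$ and $\B$ are series of monomials in $Z$, $hZ_x$ and $Q$, with at most $C^j$ terms of degree $j$.
\item Each monomial of $\B$ contains $Q$ exactly twice.
\item The linear part of $\W$, computed from the homogeneous solutions, is $c(hD)^2Q$, where
\[ c(\xi)^2=\Gamma\big/\big(\xi\coth(\xi/\delta)+\gamma\xi\coth\xi\big)=1-2\nu\xi^2+\O(\xi^4). \]
The functions $c$ and $1/c$ are symbols of order $-1/2$ and $1/2$.
\end{itemize}
The unknowns $u_\pm=\frac12(Z\pm c(hD)Q)$ solve
\begin{equation}\label{diag}
\partial_tu_\pm\pm c(hD)\dx u_\pm+\dx F_\pm(u)=0,\qquad F_\pm=\tfrac12\big(\W-c(hD)^2Q\pm c(hD)\B\big).
\end{equation}
Let $F^0$ be the value of $F$ for $h=0$. It is the analytic function of $u$ given by
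\begin{equation}\label{F0}
F^0_\pm=\tfrac12(m(Z)-1)Q\pm\tfrac14m'(Z)Q^2,\qquad Z=u_++u_-,\quad Q=u_+-u_-,
\end{equation}
where $m(Z)=\Gamma H_1H_2/(H_1+\gamma H_2)=1+\frac23\alpha_1Z+\frac13\alpha_2Z^2+\frac15\alpha_3Z^3+\O(Z^4)$.

\begin{Lemma}[Differences]\label{diff}
Let $\sigma(x)$ satisfy $|\sigma'|\le\sigma$ and $\eta\eps\le\sigma\le C_0\sqrt\eps$, with $\eta\le1$. Assume that $[u]_{6,\sigma}+[R]_{6,\sigma}\le C_0$ and that $\eps$ is small. Write $\Delta F=F(u+R)-F(u)$, and similarly for the other fluxes. Set $S=R_++R_-$ and $\fr(\omega)=\eta^{-1}[R]_{6,1}\|u\|_\omega$. Then, with constants independent of $\eta$,
\begin{align}
\|\Delta F\|_\omega+\|\Delta F^0\|_\omega&\lesssim\|R\|_{\omega\sigma}+\|S\|_{\omega\sigma^2\ell^{1/2}}+\fr(\omega\ell^{1/2}),\label{da}\\
\|\Delta\W\|_{\omega\ell^{1/2}}&\lesssim\|R\|_\omega+\|S\|_{\omega\sigma\ell^{1/2}}+\fr(\omega\ell^{1/2}),\label{db}\\
\|\Delta(F-F^0)\|_{\omega\ell^{-3}}&\lesssim\|R\|_{\omega\sigma\vartheta^2}+\fr(\omega\vartheta^2).\label{dc}
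\end{align}
\end{Lemma}
\begin{proof}
Expand each monomial of degree $\ge2$ at $u+R$, keep the terms that contain $R$, and apply \eqref{tame} with the following $\theta_l$. In degree two, put $\sigma$ on both factors if both come from $R$; otherwise put $\sigma$ on $u$ and $1$ on $R$. In higher degree, put $\sigma$ on any three factors. A factor with $\theta_l=1$ has $[f_l]_{5,1}\lesssim\sqrt\eps$, so the series converge.

If the factor $f_i$ in \eqref{tame} comes from $R$, its weight gains $\sigma$ in degree two and $\sigma^2$ in higher degree. If it comes from $u$, the term is of the form $\fr$. This is immediate in degree two, and in higher degree it follows from $(\sup\sigma)^2[R]_{6,\theta_l}\lesssim\eta^{-1}[R]_{6,1}$.

It remains to count powers of $\ell$. The increments of $Z$, $hZ_x$ and $Q$ are bounded in $\|\cdot\|_\omega$ by $\|S\|_\omega$, $\|S\|_{\omega\ell}$ and $\|R\|_{\omega\ell^{1/2}}$. The flux $\W$ gains $\ell^{-1}$, the flux $c(hD)\B$ gains $\ell^{-1/2}$, and the quadratic part of $\B$ involves only $Q$. This proves \eqref{da} and \eqref{db}; for $F^0$, take $h=0$.

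Problem \eqref{CR}--\eqref{trans} is invariant under $(h,b_i)\mapsto(-h,-b_i)$. Hence $F=F^h$ is even in $h$, and $F^h-F^0=\int_0^h(h-h')\partial_{h'}^2F^{h'}dh'$, degree by degree. We have $\partial_h\fm(hD)=D\fm'(hD)$, and $\fm'$ is a symbol of no higher order, for a smaller $c_0$. So $\partial_h^2$ turns a monomial of degree $j$ into $\O(j^2)$ monomials with two derivatives. Their inputs are multipliers of order $\le1$ applied to $u_\pm$. The argument above gives
\[ \|\Delta(F-F^0)\|_\omega\lesssim\mu\|R\|_{\omega\sigma\n^2\ell}+\mu\,\fr(\omega\n^2\ell). \]
Since $\mu\n^2=\vartheta^2\ell^2$, this is \eqref{dc}.
\end{proof}

\subsection{The asymptotic model}\label{ssec:model}
Here and in Sections \ref{sec:scalar} and \ref{sec:dec}, $f=\O(\varsigma)$ means $|f|_{\cH_r}\le C\varsigma$. The constants $r$ and $C$ are independent of the parameters and may change finitely many times.

Let $U=\O(1)$. By \eqref{series} with a constant radius, $V=\O(\epsilon)$ with values in $H^1(0,1)$. Iterate the identity $V_i=V_i|_{y=0}+h\int_0^yJ\mathcal D_iV_i$ four times, and use $\mathcal D_i(yH_i)=0$. With $a_i^0=a_i|_{y=0}$, we find
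\[ a_i=a_i^0-\tfrac\mu2(yH_i)^2\dx^2a_i^0+\O(\epsilon\mu^2),\qquad b_i=-hyH_i\dx a_i^0+\O(\epsilon h^3). \]
Hence, with $\bar a_i=(-1)^i\W/H_i$ and $Y_i=\frac1{3H_i}\dx(H_i^3\dx\bar a_i)$,
\begin{equation}\label{GN}
T_i=\bar a_i-\mu Y_i+\O(\epsilon\mu^2),\qquad B_i=\tfrac12\bar a_i^2-\mu\big(\bar a_iY_i+\tfrac12(H_i\dx\bar a_i)^2\big)+\O(\epsilon\mu^2).
\end{equation}
If the remainders are dropped, \eqref{trans}--\eqref{ZQ} is exactly the Green--Naghdi system \cite[(1.3)]{D}, with $\epsilon\bar v=\bar a_2-\gamma\bar a_1$.

Substituting \eqref{GN} into \eqref{trans} gives
\[ Q=\W/m(Z)-2\mu\nu\W_{xx}-2\mu\kappa\big((Z\W_x)_x-\W Z_{xx}\big)+\O(\epsilon\eps^2). \]
Let $m_3$ be the cubic Taylor polynomial of $m$. Since $m-1$ and $\epsilon m'$ are $\O(\eps)$, we conclude that $\epsilon^{-1}\W=W+\O(\eps^2)$ and $\epsilon^{-1}\B=B+\O(\eps^2)$, where
\begin{equation}\label{WB}
\begin{aligned}
W&=m_3(\epsilon\zeta)q+2\mu\nu q_{xx}+2\mu\epsilon\kappa\big((\zeta q_x)_x-q\zeta_{xx}\big),\\
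B&=\tfrac\epsilon2m_3'(\epsilon\zeta)q^2-\mu\epsilon\kappa\big(3q_x^2+2qq_{xx}\big).
\end{aligned}
\end{equation}

\section{Well-posedness of the scalar equations}\label{sec:scalar}
\begin{Lemma}\label{profiles}
Let $|U^0|_{\cH_r}\le M$ and $t_*\le T/\eps$, and assume {\rm(H1)}. Then $w_\pm=\O(1)$, and there are profiles $v_\pm=w_\pm+\O(\epsilon\eps t)$ of analytic class and bounded size. Any profiles of class $H^{s+6}$ and size $M'$ are within $C'\eps^2t$ of these in $H^s$.
\end{Lemma}
\begin{proof}
We follow \cite{KM,LO}, keeping the estimates independent of the dispersion. In the time $\tau=\eps t$, the equation reads $\partial_\tau w+a(w)w_x+bw_{xxx}=0$, where $a$ is a quadratic polynomial with bounded coefficients and $a(0)=0$. By (H1) and the usual persistence of regularity, $w\in H^\infty$.

Let $|k|_N=\min(|k|,N)$ and $\Lambda=(1+|D|)^2e^{\varrho|D|_N}$, with $\varrho\le1$. For real $a$ and $f$, we claim that
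\begin{equation}\label{comm}
|(\Lambda(af_x),\Lambda f)|\le C|\Lambda a|_{L^2}\big(|\Lambda f|_{L^2}^2+\varrho\,||D|_N^{1/2}\Lambda f|_{L^2}^2\big).
\end{equation}
The term $(a\Lambda f_x,\Lambda f)$ is integrated by parts. The commutator has the symbol $(\Lambda(k)-\Lambda(l))l$, with $k=j+l$. If $|j|\ge|l|/2$, it is bounded by $C\Lambda(j)|l|e^{\varrho|l|_N}$. Otherwise it is bounded by $C|j|e^{\varrho|j|_N}(1+\varrho|k|_N^{1/2}|l|_N^{1/2})\Lambda(l)$. Young's inequality gives \eqref{comm}.

Set $y=|\Lambda w|^2_{L^2}$ and $z=||D|_N^{1/2}\Lambda w|_{L^2}^2$. Then $|\Lambda a(w)|_{L^2}\le C(1+y)$. Also $y\le CM^2+2\varrho z$, because $e^x\le1+xe^x$. Hence
\[ y'\le C(1+y)+\big(2\varrho'+C(1+y)\varrho\big)z. \]
Take $\varrho=\min(1,r/2)e^{-K\tau}$ with $K$ large. A continuity argument gives $1+y\le(1+y(0))e^{CT}$, uniformly in $N$. Thus $w=\O(1)$.

Next, let $f_\pm$ solve the linear equation
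\[ \partial_tf_\pm\pm\dx\big(d\Phi_0(w_\pm)f_\pm\big)=\mp\dx\Phi_1(w_\pm),\qquad f_\pm(0)=0. \]
The source is $\O(\epsilon\eps)$, so \eqref{comm}, with a smaller decreasing radius, gives $f_\pm=\O(\epsilon\eps t)=\O(\epsilon)$. Then $v_\pm=w_\pm+f_\pm$ leaves a remainder $\O(\epsilon^2\eps)=\O(\eps^2)$, as required.

Finally, the difference $d$ of two profiles $v$ and $v'$ vanishes at $t=0$ and solves
\[ \partial_td\pm\dx(\eps ad+\mu\nu d_{xx})=\mp\dx\big(\Phi_1(v)-\Phi_1(v')\big)+\text{(remainder of size $\eps^2$)}, \]
where $a$ is bounded in $H^{s+6}$. The coefficients of $\Phi_1$ are $\O(\eps^{3/2})$. The energy estimate in $H^{s+3}$ therefore gives $|d|_{H^{s+3}}\lesssim\sqrt\eps$. The right-hand side is then of size $\eps^2$ in $H^s$, and the energy estimate in $H^s$ concludes the proof.
\end{proof}

\section{Stability of approximate solutions}\label{sec:stab}
\begin{Proposition}[Stability]\label{stab}
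Let $r,M,T>0$. There exist $\eta,r',C>0$ such that the following holds for small $\eps$ and $t_*\le T/\eps$. Let $U^a\in C^1([0,t_*];\cH_r)$ be real and bounded by $M$, and let it solve \eqref{ZQ}, divided by $\epsilon$, up to a remainder bounded by $M\eps^2$ in $\cH_r$. Assume that there is $\fe\ge0$, with $|\fe|_{L^2}\le M$, such that
\begin{equation}\label{env}
\frac{r^n}{n!}|\dx^nU^a(t,x)|\le\fe(x-t)+\fe(x+t)+M\eps\quad(n\ge0),\qquad \epsilon^2t_*\int_{|x|\ge2/\epsilon}\fe^2\le\eta^2.
\end{equation}
Then \eqref{Euler} has a unique solution $U\in C([0,t_*];\cH_{r'})$ with $U(0)=U^a(0)$, and $|U-U^a|_{\cH_{r'}}\le C\eps^2t$.
\end{Proposition}

The rest of this section is the proof.

\paragraph{The radius.}
Set
\[ g=\eta\eps+\epsilon(\operatorname{sech}*\,\fe^2)^{1/2},\qquad g_\pm=g(x\mp t),\qquad\sigma=g_++g_-. \]
Then $|g'|,|g''|\le g$ and $\eta\eps\le\sigma\le C\sqrt\eps$. Split the integral at $|y|=3/\epsilon$ and use the Cauchy--Schwarz inequality and \eqref{env}. For small $\eps$ and $t\le t_*$, this gives
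\begin{equation}\label{intg}
\int_{x-t}^{x+t}g(y)\,dy\le2\eta T+C\big(\eta+M\sqrt\epsilon+M\sqrt Te^{-1/(2\epsilon)}\big)\le C(T)\eta.
\end{equation}
Let $\rho_0\le r/8$ be smaller than an absolute constant to be met below, and define
\[ \rho(t,x)=\rho_0\exp\Big(-K_1\eps t-K_2\int_{x-t}^{x+t}g\Big),\qquad\rho_*=\rho_0e^{-K_1T-1}. \]
Then
\begin{equation}\label{rho}
\rho_t/\rho=-K_1\eps-K_2(g_++g_-),\qquad\rho_x/\rho=K_2(g_+-g_-).
\end{equation}

We choose the constants in the order $K_1$, $K_2$, $\eta$, and then take $\eps$ small. We require $K_2C(T)\eta\le1$, so that $\rho\ge\rho_*$. As $\rho_x/\rho$ is at most $CK_2\sqrt\eps$, Section \ref{sec:euler} applies, and
\begin{equation}\label{second}
|\dx^2(\sigma^j\rho^{2n})|\le C\n^2\sigma^j\rho^{2n}\qquad(j=0,1,2)
\end{equation}
with an absolute constant. Below, $C_1$ depends only on $r$ and $M$. The constant $C_2$ may also depend on $\rho_*$, and $C_3$ may also depend on $K_1,K_2,\eta$.

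Let $u^a$ be the unknown of \eqref{diag} associated with $U^a$. On any unit interval $I$ we have $\epsilon^2\int_I\fe^2\le C\inf_Ig^2$. Use \eqref{env} and Lemma \ref{mult} with the constant radius $\rho_0$, and note that the norms increase with the radius. We obtain
\[ [u^a]_{6,\sigma}\le C_1,\qquad|u^a(t,x)|\le C_1\sigma,\qquad\|u^a\|_{\n^{10}}\le C_1\epsilon. \]

\paragraph{The energy.}
We add a viscosity $0<\upsilon\le\eps$ to the equation for $R=u-u^a$, with $R(0)=0$:
\begin{equation}\label{visc}
\partial_tR_\pm\pm c(hD)\dx R_\pm+\dx\Delta F_\pm=\upsilon\dx^2R_\pm+f_\pm,\qquad\|f_\pm\|_{\n^{10}}\le C_1\epsilon\eps^2.
\end{equation}
The sum $S=R_++R_-$ solves $\partial_tS+\dx\Delta\W=\upsilon\dx^2S+f_++f_-$. With $\varpi=\n^{13/2}$, define
\begin{gather*}
E=\|R\|^2_{\n^6}+\|S\|^2_{\n^6\sigma\vartheta\ell^{1/2}},\qquad D_0=\|R\|_\varpi^2,\qquad D_1=\|R\|^2_{\varpi\sigma^{1/2}\vartheta},\\
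D_2=\|S\|^2_{\varpi\sigma^{3/2}\vartheta\ell^{1/2}},\qquad D_3=\sum_\pm\sum_{n\ge1}\n^{13}\int g_\mp|R_\pm^{[n]}|^2.
\end{gather*}
The second term of $E$ controls the Kelvin--Helmholtz modes. We estimate $E'$ under the assumption $E\le\epsilon\eps^2$. It implies $[R]_{6,\sigma}\le\sqrt\epsilon/\eta\le1$, so Lemma \ref{diff} applies. The term $n=0$ of each of $\eps D_0$, $D_1$, $D_2$ is at most $C\eps E$.

\paragraph{Step 1: the linear terms in $\frac d{dt}\|R\|^2_{\n^6}$.}
We first write $c(hD)$ as an average of resolvents:
\begin{equation}\label{stieltjes}
c(\xi)=\int\frac{dP(\lambda)}{1+\lambda^2\xi^2},
\end{equation}
where $P$ is a probability measure on an interval $(0,\lambda_1]$. Indeed, the function
\[ \sqrt z\coth(d\sqrt z)=\frac1d+\frac2d\sum_{j\ge1}\frac z{z+\pi^2j^2/d^2} \]
preserves the upper half-plane. So $c(\sqrt z)$ is holomorphic off a half-line $(-\infty,-\lambda_1^{-2}]$, with $\lambda_1$ uniform in the parameters. It is positive on the rest of the real axis, maps the upper half-plane to the lower one, and vanishes at $+\infty$. Such a function has the form $\int(s+z)^{-1}d\varsigma(s)$ with $\varsigma\ge0$ supported in $[\lambda_1^{-2},\infty)$; this is the Stieltjes representation \cite[Chapter 7]{SSV}. With $c(0)=1$, we get \eqref{stieltjes}. Moreover $\int\lambda^2dP=\nu$, so the set $\{\lambda^2\ge\nu/2\}$ has mass at least $\nu/(2\lambda_1^2)$.

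Consider $R_+$; for $R_-$, exchange $g_+$ and $g_-$. Fix $\lambda$, and set
\[ a=h\lambda,\qquad\psi=(1-a^2\dx^2)^{-1}R_+,\qquad p=\dx^n\psi,\qquad X=\dx^nR_+=p-a^2p''. \]
Then $2Xp'=\Xi'$, where $\Xi=p^2-a^2p'^2$. By \eqref{rho} and \eqref{stieltjes}, the variation of $\rho$ and the term $c(hD)\dx R_+$ together contribute the $P$-average of
\[ -\sum_{n\ge1}2n\,\n^{12}\int\frac{\rho^{2n}}{n!^2}\Big(K_1\eps X^2+K_2g_+(X^2-\Xi)+K_2g_-(X^2+\Xi)\Big). \]
We use the identities
\[ X^2-\Xi=3a^2p'^2+a^4p''^2-a^2(p^2)'',\qquad X^2+\Xi=2p^2+a^2p'^2+a^4p''^2-a^2(p^2)''. \]
Integrate the terms $a^2(p^2)''$ by parts twice. Use \eqref{second} and $\n|\psi^{[n]}|\le2\rho|(\psi')^{[n-1]}|$. These terms then contribute at most $C\rho_0^2K_2\|a\psi'\|^2_{\varpi\sigma^{1/2}}$, with $C$ absolute. For small $\rho_0$ they are absorbed by the terms $a^2p'^2$, apart from the index $n=0$, which costs $C_3\mu E$. We are left with the damping
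\[ \frac{K_2}2\Big(\|a\psi'\|^2_{\varpi\sigma^{1/2}}+\|a^2\psi''\|^2_{\varpi\sigma^{1/2}}+\sum_{n\ge1}\n^{13}\int g_-|\psi^{[n]}|^2\Big), \]
up to $C_3\mu E$. Since $R_+=\psi-a^2\psi''$, the bracket controls the part of $D_3$ that involves $R_+$. When $\lambda^2\ge\nu/2$, it also controls the corresponding part of $D_1$, up to $C_2\mu E$; this follows from \eqref{deriv} and $\vartheta\le h\n$. After averaging, the linear terms contribute at most
\begin{equation}\label{s1}
-K_1\eps D_0-C_2^{-1}K_2(D_1+D_3)+C_3\eps E.
\end{equation}

\paragraph{Step 2: the flux $F-F^0$.}
Let $\omega=\varpi\sigma^{-1/2}\vartheta^{-1}$. The contribution of $\dx\Delta(F-F^0)$ is at most $C_2\|\Delta(F-F^0)\|_\omega D_1^{1/2}$. For each $n$, either $\vartheta=1$ or $\ell=1$, so $\omega\le\omega\vartheta^2+\omega\ell^{-3}$. Apply \eqref{da} with the weight $\omega\vartheta^2$, and \eqref{dc} with the weight $\omega$:
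\[ \|\Delta(F-F^0)\|_\omega\le C_2\big(D_1^{1/2}+D_2^{1/2}+\fr(\varpi\sigma^{-1/2}\vartheta\ell^{1/2})\big). \]
The last term is at most $C_3E^{1/2}h\epsilon/\sqrt\eps\le C_3hE^{1/2}$. The contribution is therefore at most
\begin{equation}\label{s2}
C_2(D_1+D_2)+C_3\eps E.
\end{equation}

\paragraph{Step 3: the flux $F^0$.}
Write $\Delta F^0=AR+G$, with $A=dF^0(u^a)$. Every term of $G$ contains $R$ at least twice. So \eqref{tame} gives $\|G\|_\varpi\le C_2E^{1/2}D_0^{1/2}$, and $G$ contributes at most $C_2E^{1/2}D_0\le\eps D_0$.

By \eqref{F0}, $|dF^0(u)|\lesssim|\alpha_1||u|+|u|^2$. Hence $|A|\le C_1\eps$ in the complex strip of half-width $2\rho_0$, and $|A|\le C_1\sigma$ on the real axis. It follows that
\[ |\dx^jA|/j!\le C_1\eps(2\rho_0)^{-j},\qquad|A|\le C_1\sqrt\eps\,(g_+^{1/2}+g_-^{1/2}). \]
Now $(\dx(AR))^{[n]}=\n\rho^{-1}\sum_{j=0}^{n+1}A^{[j]}R^{[n+1-j]}$, and we distinguish three kinds of terms.
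\begin{itemize}
\item For $j\ge1$, we have $\rho^{-1}|A^{[j]}|\le C_1\eps2^{-j}$. These terms contribute at most $C_1\eps D_0$.
\item For $j=0$, the diagonal entries of $A$ are integrated by parts. Since $|\rho_x|\le\rho$, they also contribute at most $C_1\eps D_0$.
\item For $j=0$, the off-diagonal entries multiply a product $R_\pm^{[n+1]}R_\mp^{[n]}$. If $n\ge1$, attach $g_+^{1/2}$ to the factor $R_-$, and $g_-^{1/2}$ to the factor $R_+$. This gives $C_2(\eps D_0D_3)^{1/2}$. The index $n=0$ gives $C_2\eps E$.
\end{itemize}
The total is at most
\begin{equation}\label{s3}
C_1\eps D_0+C_2D_3+C_3\eps E.
\end{equation}
The coefficient of $\eps D_0$ does not depend on $\rho_*$. This is what allows $T$ to be arbitrary.

\paragraph{Step 4: the second term of $E$.}
The variation of $\rho$ contributes at most $-K_2D_2+C_3\eps E$. Since $|\sigma_t|\le\sigma$ and $\sigma\ell\le\n$, the variation of $\sigma$ contributes at most $2D_1$ times an absolute constant. By \eqref{db} with the weight $\varpi\sigma^{1/2}\vartheta$, the flux contributes at most
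\[ C_2\|\Delta\W\|_{\varpi\sigma^{1/2}\vartheta\ell^{1/2}}D_2^{1/2}\le C_2\big(D_1^{1/2}+D_2^{1/2}+C_3hE^{1/2}\big)D_2^{1/2}. \]
The total is at most
\begin{equation}\label{s4}
-K_2D_2+C_2(D_1+D_2)+C_3\eps E.
\end{equation}

\paragraph{Step 5: the a priori bound.}
Let $\omega$ be either weight in $E$, and let $X$ be the corresponding unknown. By \eqref{second}, the viscosity contributes at most
\[ \upsilon\big((-2+C\rho_0^2)\|\dx X\|_\omega^2+C\|X\|_\omega^2\big)\le C\eps E. \]
Adding \eqref{s1}--\eqref{s4} and the source term, we obtain
\[ E'\le-(K_1-C_1)\eps D_0-(K_2/C_2-C_2)(D_1+D_2+D_3)+C_3\eps E+C_3\epsilon\eps^2E^{1/2}. \]
Choose $K_1=C_1$. This fixes $\rho_*$ and $C_2$. Then choose $K_2=C_2^2$, and then $\eta$. Gronwall's lemma gives
\begin{equation}\label{apriori}
E^{1/2}\le C\epsilon\eps^2t\le CT\epsilon\eps.
\end{equation}
For small $\eps$, this improves on the assumption $E\le\epsilon\eps^2$.

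\paragraph{Step 6: existence and uniqueness.}
Fix $\upsilon>0$ and a time $t_0$, and freeze the norm $E^{1/2}$ at $t_0$. Apply Lemma \ref{mult} with $h$ replaced by $\sqrt{\upsilon\tau}$. It shows that $e^{\upsilon\tau\dx^2}$ is bounded for this norm, and that it gains a factor $\n^{3/2}$ in the weights at the cost $C(\upsilon\tau)^{-3/4}$. It also gives $\|(e^{\upsilon\tau\dx^2}-1)f\|_\omega\lesssim\|f\|_{\omega\min(1,\upsilon\tau\n^2)}$, so the semigroup is strongly continuous. By \eqref{da}, the other terms of \eqref{visc} are Lipschitz on the ball of radius $\eta\eps$, with a loss of at most $\n^{3/2}$.

Duhamel's formula thus gives a solution starting from any state with $E\le\epsilon\eps^2$, on a time interval whose length does not depend on $t_0$. For $t>t_0$, we have $\rho(t)\le e^{-K_1\eps(t-t_0)}\rho(t_0)$. Hence all the series in Steps 1--5 converge geometrically, and $E$ is continuous at $t_0$ by dominated convergence. By \eqref{apriori}, the solution extends to $[0,t_*]$, with bounds independent of $\upsilon$.

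To let $\upsilon\to0$, use constant radii $\varrho\in[\rho_*/8,\rho_*/4]$ and the norms $\mathcal N_\varrho(R)=\|R\|_{\n^6}+\|S\|_{\n^6\ell^{1/2}}$. By \eqref{da} and \eqref{db}, the fluxes are Lipschitz for these norms. Let $d$ be the difference of the solutions with viscosities $\upsilon$ and $\upsilon'$, and suppose that $\mathcal N_{\rho_*/4}(d(t_0))\to0$ as $\upsilon,\upsilon'\to0$. Cauchy's estimate gives
\[ \mathcal N_{\varrho'}(d(t))\le o(1)+\frac C{\varrho-\varrho'}\int_{t_0}^t\mathcal N_\varrho(d)\qquad(\varrho'<\varrho). \]
Iterating $k$ times with equal steps yields $\limsup\mathcal N_{\rho_*/8}(d(t))\le C(C'k(t-t_0))^k/k!$. This tends to $0$ as $k\to\infty$ if $t-t_0\le1/(3C')$. Interpolation with \eqref{apriori} restores convergence at any radius below $\rho_*$, and we repeat the argument finitely many times.

The limit solves \eqref{diag} and satisfies \eqref{apriori}, which gives the stated bound with $r'=\rho_*/2$. The same iteration proves uniqueness. Indeed, by continuity, a second solution satisfies the hypotheses of Lemma \ref{diff} shortly after any time at which it coincides with the first. \qed

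\section{Decomposition of the flow}\label{sec:dec}
\subsection{Formal approach}
Let $p_\pm=\frac12(\zeta\pm q)$. Since $W$ is odd and $B$ is even in $q$, the truncated system $\partial_t\zeta+\dx W=0$, $\partial_tq+\dx(\zeta+B)=0$ reads
\begin{equation}\label{coupled}
(\partial_t\pm\dx)p_\pm\pm\dx\Psi(p_\pm,p_\mp)=0.
\end{equation}
Here $\Psi=\frac12(W-q+B)$, and \eqref{WB} gives
\begin{equation}\label{Psi}
\Psi(p,p')=\Phi(p)-\frac{\epsilon\alpha_1}6(2pp'+p'^2)-\frac{\epsilon^2\alpha_2}3pp'^2-\mu\nu p'_{xx}+\Psi_1(p,p').
\end{equation}
The differential polynomial $\Psi_1$ has coefficients of size $\eps^{3/2}$, and each of its terms contains $p'$.

There is no term $p^2p'$ in \eqref{Psi}. The cubic coupling involves the square of the opposite wave, which is integrable, so it causes no secular growth. The only term that does is $\epsilon\alpha_1p'\dx p$. It is a transport term, and the phases $\varphi_\pm$ remove it.

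\subsection{Rigorous justification}
Let $t_*\le T/\eps$. We call a function \emph{slow} if $f=\O(1)$ and $\partial_tf=\O(\eps)$ on $[0,t_*]$. Profiles are slow, and so are products and $x$-derivatives of slow functions.

\begin{Lemma}[Secular growth]\label{secular}
Let $f,g,g_1,g_2$ be slow, and let $I=\int_0^tf(t',x)g(t',x+2t')\,dt'$. Then $I=\O(\sqrt t)$. If $g=g_1g_2$ or $g=\dx g_1$, then $I=\O(1)$. In the last case one may also take $f=1$.
\end{Lemma}
\begin{proof}
The function $f^*=\sup_t|f|\le|f(0)|+\int_0^{t_*}|\partial_tf|\,dt$ is bounded in $L^2$ on each horizontal line of a strip. The Cauchy--Schwarz inequality gives $|I|\le f^*\sqrt t\,|g^*|_{L^2}$ in general, and $|I|\le f^*|g_1^*|_{L^2}|g_2^*|_{L^2}$ if $g=g_1g_2$. If $g=\dx g_1$, write
\[ 2g(t',x+2t')=\frac d{dt'}\big[g_1(t',x+2t')\big]-(\partial_tg_1)(t',x+2t') \]
and integrate by parts in $t'$.
\end{proof}

\begin{Lemma}[Approximate solution]\label{approx}
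Let $v_\pm$ be profiles of analytic class and bounded size. Then $\tilde v_\pm$ are slow, and
\begin{equation}\label{shift}
\tilde v_\pm-v_\pm=\O\big(\epsilon|\alpha_1|\min(t,\sqrt t)\big).
\end{equation}
There are $k_\pm=\O(\eps\min(t,1))$, with $\partial_tk_\pm=\O(\eps)$, such that $p_\pm=(\tilde v_\pm+k_\pm)(t,x\mp t)$ solve \eqref{coupled} up to $\O(\eps^2)$.
\end{Lemma}
\begin{proof}
The phases $\varphi_\pm$ are holomorphic in a strip, where they are bounded by $C\epsilon|\alpha_1|\min(t,\sqrt t)\le C\sqrt\eps$. Their first derivatives in $t$ and $x$ are $\O(\eps)$. So $x\mapsto x+\varphi_\pm$ is injective on the strip, and composition with it is bounded on square integrable holomorphic functions, with a loss of width. This proves the first two claims.

By symmetry, we treat only $k_+$. The chain rule and $\dx\varphi_+=\O(\eps)$ give
\[ \partial_t\tilde v_++\dx\Phi(\tilde v_+)=\frac{\epsilon\alpha_1}3v^0_-(x+2t)\,\dx\tilde v_++\O(\eps^2). \]
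Define $k_+=-\int_0^t\mathcal E\,dt'$, where
\[ \mathcal E=\dx\big(\Psi(\tilde v_+,\tilde v_-)-\Phi(\tilde v_+)\big)+\frac{\epsilon\alpha_1}3v_-^0\,\dx\tilde v_+ \]
and the functions with index $-$ are evaluated at $x+2t$. Clearly $\mathcal E=\O(\eps)$.

We claim that $k_+=\O(\eps)$. By Lemma \ref{secular}, the terms of $\dx\Psi_1$ contribute $\O(\eps^{3/2}(1+\sqrt t))=\O(\eps)$. By \eqref{Psi}, every other term of $\mathcal E$ is a multiple of size $\eps$ of a term for which $I=\O(1)$, with the single exception of
\[ -\frac{\epsilon\alpha_1}3(\tilde v_--v_-^0)\,\dx\tilde v_+. \]
For this term, set
\[ \chi=\int_0^t\Phi(v_-)\,dt'+\int_x^{x+\varphi_-}v_-(t,y)\,dy. \]
The function $\chi$ is slow. By the equation for $v_-$,
\[ \tilde v_--v_-^0=\dx\chi-\tilde v_-\dx\varphi_-+\O(\eps^2t)=\dx\chi+\O(\eps). \]
So the exceptional term also contributes $\O(\eps)$, and the claim follows.

Finally, replacing $\tilde v_\pm$ by $\tilde v_\pm+k_\pm$ changes $\Psi$ by $\O(\eps^2)$.
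\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the profiles of Lemma \ref{profiles}, which proves (ii), and let $U^a=U[\tilde v+k]$. By Lemma \ref{approx} and Section \ref{ssec:model}, $U^a$ solves the Euler system up to $\O(\eps^2)$, and $U^a(0)=U^0$. We check \eqref{env} with
\[ \fe=2\sum_\pm\sum_{n\ge0}\frac{r_1^n}{n!}\sup_t|\dx^n\tilde v_\pm(t,\cdot)|, \]
for a small fixed $r_1$. As in Lemma \ref{secular}, the $n$-th term has $L^2$ norm at most $C2^{-n}$. The first condition in \eqref{env} follows. The bounds obtained so far depend only on $r,M,T$. They determine the constant $\eta$ of Proposition \ref{stab}, which we rename $\eta_1$.

By (H2), either $\epsilon^2t_*\le\sqrt\eta$ or $\int_{|x|\ge1/\epsilon}|U^0|^2\le\sqrt\eta$. In the first case, the second condition in \eqref{env} holds for small $\eta$.

In the second case, let $\chi_0$ be a smooth function that vanishes on $[-1,1]$ and equals $1$ outside $[-2,2]$. The density $w_\pm^2$ is conserved by \eqref{Gardner}, with a flux of size $\eps$ in $L^1$. Hence $\big|\frac d{dt}\int\chi_0(\epsilon x)^2w_\pm^2\big|\le C\epsilon\eps$. Since $\tilde v_\pm=w_\pm+\O(\sqrt\eps)$ and $\epsilon^2\le\eps\le\eta$, we obtain
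\[ \sup_t|\chi_0(\epsilon\,\cdot)\tilde v_\pm|_{L^2}\le C\eta^{1/4}. \]
By interpolation, $\sup_t|\dx^n\tilde v_\pm|_{L^2(|x|\ge2/\epsilon)}\le C_n\eta^{1/8}$. Now use $\sup_t|f|^2\le|f(0)|^2+2\int|f||\partial_tf|\,dt$. It shows that each term of $\fe$ tends to $0$ in $L^2(|x|\ge2/\epsilon)$ as $\eta\to0$, uniformly in the parameters. So does $\fe$. As $\epsilon^2t_*\le T$, the second condition in \eqref{env} holds with $\eta_1$ once $\eta$ is small.

Proposition \ref{stab} now gives (i), and
\begin{equation}\label{final}
U=U[\tilde v+k]+\O(\eps^2t).
\end{equation}
With Lemma \ref{approx}, this proves \eqref{err1} and \eqref{err2} for our profiles. The last statement of Lemma \ref{profiles} extends them to all profiles.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In the time $\tau=\eps t$, the coefficients of \eqref{Gardner} are bounded. The standard $H^2$ energy estimate does not involve the dispersion, so (H1) holds on some interval $\tau\le T_0$, with a larger $M$. Apply Theorem \ref{main} with $T=1$, and decrease $T_0$ so that $T_0\le1$ and $T_0M^2\le\eta$. Then (H2) holds, which proves (i).

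In case (ii) we have $\eps\approx\mu$, so the dispersion coefficient in the time $\tau$ is bounded below. The Gardner equation conserves $\int w^2$, a quantity $\int(w_x^2+P_4(w))$, and a quantity $\int(w_{xx}^2+P_2(w)w_x^2+P_6(w))$, where $P_j$ is a polynomial of degree at most $j$ \cite{MGK}. By the Gagliardo--Nirenberg inequalities, these give a global $H^2$ bound, uniform in the parameters. This is (H1). Finally $\epsilon\to0$ as $\mu\to0$, so (H2) holds for a fixed $U^0\in L^2$ and small $\mu$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cons}]
Lemmas \ref{secular} and \ref{approx} hold in Sobolev spaces with a bounded loss of derivatives. One applies the same inequalities on the real line to each $x$-derivative. Lemma \ref{approx} also remains valid, with $k_\pm=\O(\eps)$, if $k_\pm$ is given initial data of size $\eps$. Choose these data so that $\zeta(0)=\zeta^0$, and so that $\Gamma\epsilon q(0)=T_2-\gamma T_1$. Here $T_i$ is computed from \eqref{GN}, without remainder, with $\bar v=\Gamma q^0$.

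Let $(\zeta,q)$ be the resulting approximate solution of \eqref{coupled}, and set $\bar v=\Gamma W(\zeta,q)/m(\epsilon\zeta)=\Gamma q+\O(\eps)$. In the Green--Naghdi system, $\epsilon^{-1}\W$ is then equal to $W$. The computation leading to \eqref{WB} shows that $\epsilon^{-1}(T_2-\gamma T_1)=\Gamma q+\O(\eps^2)$ and $\epsilon^{-1}\B=B+\O(\eps^2)$. These are identities between explicit differential expressions, so they can be differentiated in time. Thus $(\zeta,\bar v)$ is consistent at precision $\O(\eps^2)$.

Moreover $\bar v(0)=\Gamma q^0+\O(\eps^2)$. Subtracting this time-independent defect from $\bar v$ gives $U^c(0)=0$ and keeps the precision. The last estimate of the proposition is \eqref{shift}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{CLexist}]
By reflection, it suffices to treat $v_+$. Let $c(\xi)=(1+\nu_t\xi^2)^{-1}$, so that $\mu\nu_tc(hD)\dx^2=c(hD)-1$. For $u(t,x)=\epsilon v_+(\nu_tt/\nu,x-t)$, equation \eqref{CL} becomes
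\[ \partial_tu+c(hD)\dx u+\dx F(u)=0,\qquad F=c(hD)\big(F^0(u)+\mu\beta_1'uu_{xx}+\mu\beta_2'u_x^2\big). \]
Here $F^0=\frac{\nu_t}\nu\big(\frac{\alpha_1}2u^2+\frac{\alpha_2}3u^3+\frac{\alpha_3}4u^4\big)$, and $\beta_1',\beta_2'$ are bounded. The symbol $c$ has the form \eqref{stieltjes}, with $P$ a point mass. As $c$ is of order $-2$, \eqref{tame} gives \eqref{da} without the term in $S$. The difference $F-F^0$ is $\mu$ times a sum of monomials with two derivatives, so \eqref{dc} holds too.

The proof of Proposition \ref{stab} therefore applies with $R_-=0$ and $E=\|R\|^2_{\n^6}$, and without Step 4. As approximate solution we take the profile of Lemma \ref{profiles}, which solves \eqref{CL} up to $\O(\eps^2)$. Condition \eqref{env} is checked as in the proof of Theorem \ref{main}. The resulting solution is $\O(1)$, so it is a profile by the remark after Definition \ref{def}.
\end{proof}

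\subsection{Discussion}
\begin{proof}[Proof of Proposition \ref{sharp}]
We give one family of data for each term. Let $A_0>0$ be a small fixed constant.

First take $v_+^0=A_0e^{-x^2}$ and $v_-^0=A_0t^{-1/2}e^{-x^2/t^2}$. These data lie in the given ball of $\cH_r$ for all $t\ge1$. For $|x|\le1$, we have $|\varphi_+(t,x)|\gtrsim\epsilon|\alpha_1|\sqrt t$. By Taylor's formula, $\tilde v_+-v_+=\varphi_+\dx v_++\O(\eps)$, and $\dx v_+(t)=\dx v_+^0+\O(T_0)$. For small $T_0$, \eqref{err1} shows that the error is at least $c\,\epsilon|\alpha_1|\sqrt t-C\eps$.

Next take $v_\pm^0=Ae^{-x^2}$, with $0\le A\le A_0$. By \eqref{final} and the definition of $k_+$, the error on $\frac12(\zeta+q)$ at time $1$, in the moving frame, is
\[ \dx\int_0^1\Big(\mu\nu\,\dx^2v_-^0+\frac{\epsilon\alpha_1}6\big(2v_+^0v_-^0+(v_-^0)^2\big)+\frac{\epsilon^2\alpha_2}3v_+^0(v_-^0)^2\Big)dt+\O(\eps^{3/2}), \]
where $v_-^0$ is evaluated at $x+2t$. The main term is a polynomial in $A$. Its three coefficients are $\mu\nu$, $\epsilon\alpha_1$ and $\epsilon^2\alpha_2$ times fixed nonzero functions. Its supremum over $A$ is therefore at least $c\max(\mu,\epsilon|\alpha_1|,\epsilon^2|\alpha_2|)$. Since $|\alpha_1|+|\alpha_2|\gtrsim1$, this is at least $c\eps$.

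A suitable convex combination of the two lower bounds proves the proposition.
\end{proof}

Two questions remain open. The first concerns hypothesis (H2), which only restricts uniformity with respect to the data when $T$ is large. We expect that some such condition is needed. A wave of height $\epsilon$ and width $\epsilon^{-2}$ is bounded in $L^2$, and it should destroy a fixed amount of analyticity during a time $\epsilon^{-2}$. We have not proved this. The second question is whether the time $1/\eps$ can be reached for Sobolev data in the presence of surface tension. Step 1 of Section \ref{sec:stab} relies on short waves being slower than long ones, which fails for capillary waves.

\end{document}
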